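# The free energy singularity of the asymmetric six-vertex model, from the facet edge to the roughening transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the antiferroelectric six-vertex model in a horizontal and a vertical field, whose free energy is the equilibrium shape of a faceted crystal. We determine the free energy singularity uniformly in a full neighbourhood of the roughening point on the low temperature side, for every direction of the field and every lattice anisotropy. It is given by one function of one variable, the ground state energy of the $SU(2)$ chiral Gross–Neveu model in a chemical potential. This function interpolates between the exponent $3/2$ at the facet edge and the exponent $2$, with a logarithmic correction, far from it. In the latter region the Gaussian curvature follows an explicit Kosterlitz–Thouless trajectory. At every temperature below roughening, the law $3/2$ is the first term of a convergent expansion valid along the whole edge. All results are proved, with no hypothesis on the complex Bethe roots.

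## 1 Introduction

Since the work of Sutherland, Yang and Yang [1], the six-vertex model in a field $(h,v)$ has been the basic solvable model of a crystal surface. For $\Delta=-\cosh\gamma<-1$ its free energy $f$ keeps a constant value $f_0$ inside a closed curve $\Gamma$ [1,2]. The graph of $f$ is the equilibrium shape of the crystal [3,4]. The interior of $\Gamma$ is a facet, and $W=f_0-f$ describes the rounded surface around it. The facet disappears at the roughening transition $\gamma=0$.

Lieb and Wu [5] found that $W$ vanishes with exponent $3/2$ on the line $h=0$. Albertini, Dahmen and Wehefritz [6] treated the two points where the tangent to $\Gamma$ is parallel to the $v$ axis. They obtained the exponent $3/2$ in the normal direction and $3$ in the tangential one. Their calculation was extended to the other points of $\Gamma$ in [7,8], and a general argument for both exponents is given in [9]. These Bethe Ansatz results hold at leading order, along straight lines and at fixed temperature, and they assume that the complex roots condense on a curve. For $h=0$, condensation and the term of the free energy linear in the polarization have been proved [10,11].

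Near $\gamma=0$ such expansions are useful only within an exponentially small distance of $\Gamma$. The Gaussian curvature of the surface is predicted to be $1/\pi$ at the facet edge [9] and $2/\pi$ at roughening [4]. Noh and Kim [12] related both values to the Gaussian coupling constant, and the region between them has been studied by renormalization group methods [13]. The closest rigorous result is that the Wulff shape of the associated random-cluster model becomes round as the cluster weight decreases to $4$ [14]. This corresponds to the shape of $\Gamma$, and says nothing about the surface outside it.

In this paper we determine that surface. With $0<u<\gamma$ the spectral parameter, set
$$\omega=\frac{\pi u}{\gamma},\qquad m=\frac{2}{\sinh(\pi^2/2\gamma)},\qquad w=\frac{h+v}{2\sin\frac\omega2}+i\,\frac{h-v}{2\cos\frac\omega2},\qquad \ell=\ln\frac1{|w|}. \tag{1.1}$$
For $(h,v)$ outside $\Gamma$, let $r>1$ be the factor by which $\Gamma$ must be dilated to pass through $(h,v)$. The curve is given explicitly in (4.1), and $r=(|w|/m)(1+O(m^2))$. Define $\Phi(r)$ by
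$$\epsilon(t)-\int_{-B}^{B}G_\infty(t-t')\epsilon(t')\,dt'=r-\cosh t,\qquad \epsilon(\pm B)=0,\qquad \Phi(r)=\frac1{2\pi}\int_{-B}^B\epsilon(t)\cosh t\,dt, \tag{1.2}$$
where $G_\infty$ has Fourier transform $1/(1+e^{\pi|q|})$. These are the ground state equations of the $SU(2)$ chiral Gross–Neveu model, or of the sine-Gordon model at $\beta^2=8\pi$, in a chemical potential [15].

Our main result is that there are constants $\gamma_0,\epsilon_0>0$ such that, for $\gamma\le\gamma_0$, all $u$, and all fields outside $\Gamma$ with $|w|\le\epsilon_0$,
$$W=m^2\sin\omega\;\Phi(r)\left[1+O\!\left(\frac{\gamma\ln 2r}{\ell}\right)\right]. \tag{1.3}$$
The constant in the error term is absolute. The relative error is $O(\gamma^2)$ for bounded $r$, right up to the edge, and it is always $O(1/\ell)$. Hence it vanishes in whatever way $(\gamma,h,v)$ approaches the roughening point. The two ends of $\Phi$ are
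$$\Phi=\frac{2\sqrt2}{3\pi}(r-1)^{3/2}+\frac{8\ln2}{3\pi^3}(r-1)^2+\dots,\qquad \Phi=\frac{r^2}{\pi}\left[1-\frac1{2\ln r}+O\!\left(\frac{\ln\ln r}{\ln^2r}\right)\right]. \tag{1.4}$$

Away from the edge we obtain one more order. Let $\kappa=(\det\mathrm{Hess}\,f)^{1/2}$. When $D=\min(\ell,\ln r)$ exceeds an absolute constant,
$$\kappa=\frac2\pi\left[1+\frac\gamma\pi\cot\frac{2\gamma\ell}{\pi}+O\!\left(\frac{\ln D}{D^2}\right)\right],\qquad W=\frac{\kappa}{2}\,|w|^2\sin\omega\left[1+O\!\left(\frac{\ln D}{D^2}\right)\right], \tag{1.5}$$
again with absolute constants.

Finally, for every $\gamma>0$ and every $u$, at a small distance $d$ outside $\Gamma$,
$$W=\frac{2\sqrt{2R}}{3\pi}\,d^{3/2}\left[1+a_1d^{1/2}+a_2d+\dots\right]. \tag{1.6}$$
Here $R$ is the radius of curvature at the nearest point of $\Gamma$. The series converges, its coefficients are analytic all along $\Gamma$, and $a_1$ is given in (4.3). This is the singularity as a function of both fields at once, which was left open in [7].

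Section 2 contains the definitions. In section 3 we express the free energy through the holes of the root distribution. Section 4 derives (1.6), and section 5 derives (1.3)–(1.5). Section 6 discusses the results. Two statements about the finite lattice are proved in the appendices.

## 2 Definitions

We use the conventions of [6] on an $N\times M$ torus, with $N$ and $M$ even. The six weights are
$$ae^{\pm(h+v)},\quad be^{\pm(h-v)},\quad 1,\quad 1,\qquad\qquad a=\frac{\sinh(\gamma-u)}{\sinh\gamma},\quad b=\frac{\sinh u}{\sinh\gamma}.$$
Let $\Lambda_n(h)$ be the Perron–Frobenius eigenvalue of the transfer matrix at $v=0$, in the sector with $n$ down arrows. Then
$$-f=\lim_{N\to\infty}\frac1N\max_n\,[\ln\Lambda_n(h)+v(N-2n)]. \tag{2.1}$$
Before the limit, the right side is convex and even in $(h,v)$. Both it and $N^{-1}\ln\Lambda_n$ are Lipschitz in $h,v,\ln a,\ln b$, uniformly in $N$.

Put $L=\pi^2/2\gamma$ and write the rapidities of [6] as $\alpha=(2\gamma/\pi)(L-\lambda)$, so that $\lambda$ has period $2L$. Introduce
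$$\Pi_c(\lambda)=\frac1\pi\sum_{j\in\mathbb Z}\frac{c}{c^2+(\lambda+2jL)^2},\qquad K=\Pi_\pi,\qquad \Theta'=2\pi K,\qquad p'(\lambda)=2\pi\Pi_{\pi/2}(\lambda-L),$$
with $\Theta(0)=p(L)=0$. Convolution with $\Pi_c$ over a period has Fourier multiplier $e^{-c|q|}$, $q\in(\pi/L)\mathbb Z$. The Bethe equations with consecutive quantum numbers are
$$z_N(\lambda_j)=\xi_j\equiv\frac{2\pi}N\Big(j-\frac{n+1}2\Big),\qquad z_N(\lambda)=p(\lambda)-\frac1N\sum_{l=1}^n\Theta(\lambda-\lambda_l)-2ih. \tag{2.2}$$
The corresponding eigenvalue is $\Lambda_R+\Lambda_L$, where
$$\Lambda_R=e^{hN}a^N\prod_je^{ip(\lambda_j-i\omega)},\qquad \Lambda_L=(-1)^n\Lambda_R\,e^{-iNz_N(\lambda_*)},\qquad \lambda_*=L+i\Big(\omega-\frac\pi2\Big). \tag{2.3}$$
In each period, $e^{ip}$ has one simple pole, at $L-i\pi/2$, and one simple zero, at $L+i\pi/2$.

The root density of the flat phase and the kernel for holes are
$$\rho_0=(1+K)^{-1}p'=\sum_{j\in\mathbb Z}\frac1{\cosh(\lambda-L+2jL)},\qquad G=(1+K)^{-1}K=\frac1{2\pi}\rho_0(\cdot+L)*\Pi_{\pi/2}.$$
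The multiplier of $G$ is $1/(1+e^{\pi|q|})$. So $G$ is analytic for $|\mathrm{Im}\,\lambda|<\pi$, has integral $1/2$, and is the periodization of $G_\infty$. Also $\rho_0=(2I'/\pi)\,\mathrm{dn}(I\alpha/\pi;k)$, where $I,I'$ are the complete elliptic integrals with $I'/I=\gamma/\pi$.

We shall need two sign properties.

(a) $\mathrm{Re}\,\rho_0>0$ and $\mathrm{Re}\,G>0$ for $|\mathrm{Im}\,\lambda|<\pi/2$, because this holds for $1/\cosh$. Moreover $\mathrm{Im}\,\rho_0>0$ in the rectangle $(0,L)\times(0,\pi/2)$, which dn maps onto a quadrant.

(b) Convolution with $G$ preserves the class of odd periodic functions that are nonnegative on $[0,L]$. Indeed, each of its two factors is an even kernel $k_0$ decreasing on $[0,L]$, so that $k_0(t-t')\ge k_0(t+t')$ for $t,t'\in[0,L]$.

For real $t$ let
$$P_\phi(t)=\int_0^\phi\mathrm{Re}\,\rho_0(t+is)\,ds=\sum_{j=1,3,\dots}c_j\cosh jt\,\sin j\phi,\qquad c_j=\frac{2(-1)^{(j-1)/2}}{j\sinh jL}.$$
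The series converges for $|t|<L$ and all real $\phi$, and $c_1=m$. With a dot for $\partial_\phi$, we have $\rho_0(t+i\phi)=\dot P_\phi+iP_\phi'$ and $\ddot P_\phi=-P_\phi''$.

For $0\le B<L$, the dressing $g^d$ of a function $g$ is the solution of
$$g^d(t)-\int_{-B}^BG(t-t')g^d(t')\,dt'=g(t).$$
The Neumann series shows that dressing preserves positivity, is symmetric on $[-B,B]$, and is analytic in $B$ (at $B=0$, rescale $t$ by $B$). Integrals over $t$ without limits run over $[-B,B]$. Set
$$Z=1^d,\qquad \kappa(B)=\frac{Z(B)^2}\pi,\qquad \langle g\rangle=\frac{g^d(B)}{Z(B)}.$$
Then $1\le Z\le2$. The bracket is an average over $[-B,B]$ which gives weight at least $1/2$ to the point $B$. We shall see that $\kappa(B)$ is the curvature in (1.5).

For even $g$ we claim that
$$\partial_B\!\int Zg=2\pi\kappa\,\langle g\rangle,\qquad \int Zg''=2\pi\kappa\,\partial_B\langle g\rangle. \tag{2.4}$$
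Let $G_B(t)=G(t-B)+G(t+B)$. Then $\partial_Bg^d=g^d(B)\,G_B^d$ and $\int ZG_B=2Z(B)-2$. Since $\int Zg=\int g^d$, this gives the first identity.

For the second, note that $e=(g-\langle g\rangle)^d$ vanishes at $\pm B$. Therefore
$$e'=(g')^d,\qquad e''=(g''-e'(B)G_B)^d,\qquad \partial_Be=-Z\,\partial_B\langle g\rangle. \tag{2.5}$$
Integrating the middle equation gives $\int Zg''=2e'(B)Z(B)$. Differentiating the condition $e(B)=0$ gives $e'(B)=Z(B)\,\partial_B\langle g\rangle$. This proves (2.4).

Finally, define
$$\eta(B,\phi)=\langle P_\phi\rangle,\qquad Y(B,\phi)=\frac1{2\pi}\int Z\dot P_\phi,\qquad \mu_j(B)=\langle\cosh jt\rangle.$$
By (2.4),
$$\partial_BY=\kappa\,\partial_\phi\eta,\qquad \partial_\phi Y=-\kappa\,\partial_B\eta, \tag{2.6}$$
$$\kappa\mu_j'=\frac{j^2}{2\pi}\int Z\cosh jt,\qquad (\kappa\mu_j')'=j^2\kappa\mu_j, \tag{2.7}$$
$$\eta=\sum_jc_j\mu_j\sin j\phi,\qquad Y=\kappa\sum_j\frac{c_j}{j}\mu_j'\cos j\phi. \tag{2.8}$$

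## 3 Hole representation of the free energy

Write $\tilde\phi=\omega-\phi$ and set
$$h=\eta(B,\phi),\qquad v=\eta(B,\tilde\phi),\qquad x=Y(B,\tilde\phi),\qquad y=Y(B,\phi). \tag{3.1}$$
We shall compute $f$ at these fields. The outcome is the solution of [1,2], in a form suited to uniform estimates. We prove it because we need it for complex roots. The closest rigorous treatment is that of Bufetov and Obukhov [16] at the ice point $\Delta=1/2$. They also solve the integral equation on a straight segment before locating the roots, and they extract a conductivity, the role played by $\kappa$ in (2.6).

**The curve of the roots.** Let $0<B<L$ and $|\phi|<\pi/2$. Put $e_\phi=(P_\phi-\eta(B,\phi))^d$ and $\sigma_\phi=(\dot P_\phi)^d>0$. For $|\mathrm{Im}\,\lambda|<\pi/2$ define
$$\rho(\lambda)=\rho_0(\lambda)+\int G(\lambda-t-i\phi)\,(\sigma_\phi+ie_\phi')(t)\,dt,$$
so that $\rho(t+i\phi)=\sigma_\phi+ie'_\phi$.

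Let $\chi$ be the periodic indicator of $[B,2L-B]$, and let $Q_\phi(t)=\mathrm{Im}\,p(t+i\phi)=(1+K)P_\phi$. Applying $1+K$ to the dressing equations gives
$$\sigma_\phi+K*(\chi\sigma_\phi)=\dot Q_\phi,\qquad e_\phi+K*(\chi e_\phi)=Q_\phi-2h. \tag{3.2}$$
Let $C$ be the segment from $B+i\phi$ to $2L-B+i\phi$, and put
$$z(\lambda)=p(\lambda)-\frac1{2\pi}\int_C\Theta(\lambda-\lambda')\rho(\lambda')\,d\lambda'-2ih,\qquad U=\mathrm{Im}\,z.$$
From (3.2) and an integration by parts, $z'=\rho$ and $U(t+i\phi)=e_\phi(t)$. Integrating the first equation of (3.2) over a period gives $\int_C\rho=\pi(1-y)$. Since $z(2L-\bar\lambda)=-\overline{z(\lambda)}$, the values of $z$ at the ends of $C$ are $\mp\pi(1-y)/2$.

We claim that the ends of $C$ are joined by an analytic arc $\mathcal C$ on which $z$ is real and $\rho\ne0$. For $\phi=0$ take $\mathcal C=C$. By complex conjugation it then suffices to consider $\phi>0$.

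By (a), (b) and (2.5), $e_\phi'\ge P_\phi'>0$ on $(0,L)$. Thus $e_\phi\le0$ on $[-B,B]$, and its only zeros in a period are the simple zeros $\pm B$. For $0\le s\le\phi$,
$$U(t+is)=P_s(t)-h+\int\mathrm{Re}\,G(t-t'+is-i\phi)\,e_\phi(t')\,dt'-\int_s^\phi\!ds'\!\int\mathrm{Re}\,G(t-t'+is'-i\phi)\,\sigma_\phi(t')\,dt',$$
because both sides agree at $s=\phi$ and have $s$-derivative $\mathrm{Re}\,\rho$. By (a), $U\le P_s(t)-h$.

Now $h=\langle P_\phi\rangle>P_\phi(0)\ge P_s(0)$, and $P_0=0$. Hence $U<0$ on the bottom and the two sides of the rectangle $[0,2L]\times[0,\phi]$. On the top, $U$ vanishes only at the ends of $C$, and does so transversally.

The zero set of the harmonic function $U$ in the rectangle is a finite graph. It has no cycle, by the maximum principle, and it has exactly two free ends. It is therefore a single arc without branch points, and so without critical points of $U$. This proves the claim.

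Let $d\nu=dz/2\pi$ on $\mathcal C$. This is a positive measure of mass $(1-y)/2$. Appendix A shows that, for $1-2n/N=y$ and $N$ large, $\Lambda_n(h)$ is given by (2.3) with roots within $O(N^{-2})$ of the points $z^{-1}(\xi_j)\in\mathcal C$. The estimate is locally uniform in $(B,\phi)$.

**The eigenvalue.** For $\lambda_*\notin\mathcal C$, the exponential growth rates of $|\Lambda_R|$ and $|\Lambda_L|$ are therefore
$$F_R=h+\ln a+\int\ln\big|e^{ip(\lambda-i\omega)}\big|\,d\nu(\lambda)\qquad\text{and}\qquad F_R+U(\lambda_*).$$

To compare them, use $2\,\mathrm{Re}\,\Pi_c(t+is)=\Pi_{c-s}(t)+\Pi_{c+s}(t)$. Since $\Pi_c(t)\le\Pi_c(0)$, and $\Pi_c(0)$ decreases with $c$, we have for $\lambda\in\mathcal C$ and $|s|<\pi/2$
$$\mathrm{Re}\,K(L+is-\lambda)\le\Pi_{\pi/2-|s|}(0)\le2\,\Pi_{\pi/2}(is).$$
The mass of $\nu$ is less than $1/2$, so
$$\partial_sU(L+is)=2\pi\Big[\Pi_{\pi/2}(is)-\int\mathrm{Re}\,K(L+is-\lambda)\,d\nu\Big]>0.$$
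Thus $U(\lambda_*)$ changes sign exactly once as $\omega$ varies, namely when $\lambda_*$ crosses $\mathcal C$. It follows that
$$F\equiv\lim N^{-1}\ln\Lambda_n=F_R+\max(0,U(\lambda_*)),$$
the crossing value of $\omega$ being covered by the Lipschitz property.

As functions of $\lambda_*$ near the crossing, $F_R$ has Laplacian $-2\pi\nu$ and $\max(0,U)$ has Laplacian $|dz|=2\pi\nu$. Their sum is harmonic. So $F$ is analytic in $\omega\in(0,\pi)$, and it suffices to compute it for $\omega<\pi/2-|\phi|$.

In that range $F=F_R$, and $\mathcal C$ can be deformed to $C$. An integration by parts gives
$$F=h+\ln a+\frac1{2\pi}\int_{-L}^L\chi\,(Q_{\tilde\phi}\sigma_\phi+\dot Q_{\tilde\phi}e_\phi).$$
Insert $Q_{\tilde\phi}=(1+K)P_{\tilde\phi}$, and use (3.2) and $\int_{-L}^L\dot P_{\tilde\phi}=\pi$. The result is
$$F=F_0-\frac1{2\pi}\int(P_{\tilde\phi}\sigma_\phi+\dot P_{\tilde\phi}e_\phi),\qquad F_0=\ln a+\frac1{2\pi}\int_{-L}^L(P_{\tilde\phi}\dot Q_\phi+\dot P_{\tilde\phi}Q_\phi). \tag{3.3}$$
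Since $P$ and $Q$ are harmonic in $(t,\phi)$, $F_0$ does not depend on $\phi$. At $\phi=0$ it evaluates to the familiar expression
$$F_0=\ln a+u+\sum_{j\ge1}\frac{e^{-j\gamma}\sinh2ju}{j\cosh j\gamma}.$$
With this $F_0$, the first equation of (3.3) extends to all $\omega$ by analyticity.

**The free energy.** By the symmetry of dressing,
$$\mathcal W\equiv F-F_0+vy=-\frac1{2\pi}\int(\dot P_\phi e_{\tilde\phi}+\dot P_{\tilde\phi}e_\phi).$$
We claim that $d\mathcal W=x\,dh+y\,dv$. For $\partial_B$ this follows from (2.5). For $\partial_\phi$ the remaining terms are proportional to
$$\int(\dot P_{\tilde\phi}\sigma_\phi-\dot P_\phi\sigma_{\tilde\phi})+\int(\ddot P_\phi e_{\tilde\phi}-\ddot P_{\tilde\phi}e_\phi).$$
Both integrals vanish by symmetry, because $\int\ddot P_\phi e_{\tilde\phi}=\int P_\phi'\,(P_{\tilde\phi}')^d$.

By (2.6), the Jacobian of $(B,\phi)\mapsto(h,y)$ is $-\kappa|\nabla\eta|^2$. It is nonzero, since $\partial_\phi\eta=\langle\dot P_\phi\rangle>0$. So $F$ is locally a smooth function of $(h,y)$, with $\partial F/\partial y=-v$.

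Appendix B shows that $\ln\Lambda_n$ is concave in $n$. The stationary point is therefore, as $N\to\infty$, the global maximum in (2.1). Thus, at the fields (3.1),
$$-f-F_0=\mathcal W=\int_0^B(x\,\partial_Bh+y\,\partial_Bv)\,dB. \tag{3.4}$$
By continuity, (3.4) also holds for $B=0$ and for $\phi=\pm\pi/2$. The shift $\phi\to\phi+\pi$ reverses $h,v,x,y$, and $f$ is even. Hence (3.4) holds for all real $\phi$.

Equations (2.6) also give $\partial(x,y)/\partial(B,\phi)=\kappa^2\,\partial(h,v)/\partial(B,\phi)$. Wherever the last Jacobian is nonzero, $f$ is analytic and
$$\det\mathrm{Hess}\,f=\kappa(B)^2, \tag{3.5}$$
which is the relation of Noh and Kim [12].

## 4 The exponent 3/2 along the whole phase boundary

At $B=0$ the fields (3.1) describe the curve $\Gamma(\phi)=(\bar h(\phi),\bar h(\tilde\phi))$, where $\bar h(\phi)=P_\phi(0)$. Integrating $\bar h'=\rho_0(i\phi)$ gives
$$\cosh\bar h=\frac1{\mathrm{dn}},\qquad \sinh\bar h=k'\,\frac{\mathrm{sn}}{\mathrm{dn}},$$
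with argument $2I'\phi/\pi$ and modulus $k'$. The addition formula
$$\mathrm{dn}(s+s')=\mathrm{dn}\,s\;\mathrm{dn}\,s'-k'^2\,\mathrm{sn}\,s\;\mathrm{sn}\,s'\,\mathrm{cn}(s+s')$$
then puts $\Gamma$ in the form familiar from the Wulff shape of the Ising model,
$$A_+\cosh(h+v)+A_-\cosh(h-v)=1,\qquad A_\pm=\tfrac12(\mathrm{dn}\pm\mathrm{cn})(2I'\omega/\pi;k')>0. \tag{4.1}$$
This is an analytic oval of positive curvature. The parameter $\phi$ runs once around it. Its speed $S=|\Gamma'(\phi)|$ never vanishes, because $\bar h'$ is zero only at $\pi/2$ modulo $\pi$. The outward normal is $\mathbf n=(\bar h'(\tilde\phi),\bar h'(\phi))/S$, and $-\Gamma''\cdot\mathbf n=S^2/R$.

For small $B$ we have $Z=1+2G(0)B+O(B^2)$ on $[-B,B]$. The definition of $Y$ and the second identity (2.4) give
$$Y=\frac{\bar h'}{\pi}B\,(1+2G(0)B)+O(B^3),\qquad \partial_B\eta=-\bar h''B\,(1-2G(0)B)+O(B^3).$$
Consequently
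$$(h,v)=\Gamma-\Gamma''\Big(\frac{B^2}2-\frac23G(0)B^3\Big)+O(B^4),\qquad \mathcal W=\frac{S^3}{3\pi R}B^3\,(1+O(B^2)). \tag{4.2}$$

The point of $\Gamma$ nearest to $(h,v)$ has parameter $\varphi=\phi+O(B^2)$, and the distance to it is
$$d=\frac{S^2}{2R}B^2\Big(1-\frac43G(0)B+O(B^2)\Big).$$
Both are analytic in $(B,\phi)$. So $(B,\phi)\mapsto(\sqrt d,\varphi)$ is an analytic diffeomorphism near the circle $B=0$. In particular, small positive $B$ covers an outer collar of $\Gamma$, and $\mathcal W>0$ there.

We can now identify the flat phase. By (3.4), $-f=F_0$ on $\Gamma$, so $-f\le F_0$ inside by convexity. Since $-f$ is convex and even,
$$-f(h,v)\ge-f(0,0)\ge\lim_{y\to0}F|_{h=0}=F_0.$$
Hence $f_0=-F_0$ and $W=\mathcal W$. By convexity again, $W$ vanishes exactly on and inside $\Gamma$.

Eliminating $B$ from (4.2), we arrive at
$$W=\frac{(2Rd)^{3/2}}{3\pi R}\left[1+\frac{2G(0)}{S}\sqrt{2Rd}+O(d)\right],\qquad G(0)=\frac\gamma{\pi^2}\sum_{j\in\mathbb Z}\frac1{1+e^{2\gamma|j|}}. \tag{4.3}$$
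The bracket is analytic in $(\sqrt d,\varphi)$. This proves (1.6).

At a distance $s$ along a tangent to $\Gamma$ one has $d=s^2/2R+O(s^3)$, and therefore
$$W=\frac{|s|^3}{3\pi R}+O(s^4). \tag{4.4}$$
At $\varphi=\pm\pi/2$, the leading terms of (4.3) and (4.4) are the two laws of [6].

The amplitude in (4.4) is the same for both signs of $s$, in agreement with [9]. In [7] the two amplitudes differ in modulus at a generic point. The difference comes from a term $\delta a\,\delta b$ in the expansion of $h$. In our notation its coefficient is proportional to $\partial_\phi\partial_B\eta$ at $B=0$, which is zero because $\partial_B\eta$ vanishes all along $\Gamma$.

## 5 The crossover to the roughening transition

In this section all implied constants are absolute. We write $\mu=\mu_1$ and $\delta=e^{-2(L-B)}$. We assume $L-B\ge L_0$, where $L_0$ is a sufficiently large constant, and we choose $\gamma_0$ so that $L>L_0$.

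**Reduction to one harmonic.** From $1\le Z\le2$ and (2.7),
$$\tfrac12\cosh jB\le\mu_j\le\cosh jB,\qquad \tfrac j4\sinh jB\le\mu_j'\le2j\sinh jB. \tag{5.1}$$
Also $|c_j|\le me^{-(j-1)L}/j$. Hence
$$\frac{|c_j|\mu_j}{m\mu}\le2e^{-(j-1)(L-B)},\qquad \frac{|c_j|\mu_j'}{m\mu'}\le8j\,e^{-(j-1)(L-B)}. \tag{5.2}$$
With $\psi=\phi-\omega/2$, equations (1.1) and (2.8) give
$$w=\sum_jc_j\mu_j\left[\frac{\sin(j\omega/2)}{\sin(\omega/2)}\cos j\psi+i\,\frac{\cos(j\omega/2)}{\cos(\omega/2)}\sin j\psi\right].$$
Since $j$ is odd, both ratios are at most $j$ in modulus. So, uniformly in $\omega$,
$$w=m\mu\,(e^{i\psi}+O(\delta)),\qquad \partial_Bw=m\mu'(e^{i\psi}+O(\delta)),\qquad \partial_\phi w=m\mu\,(ie^{i\psi}+O(\delta)). \tag{5.3}$$

Thus (3.5) applies for $B>0$, and $\ell=L-B+O(1)$. The curve $B=L-L_0$ winds once around every point with $|w|\le\epsilon_0$, if $\epsilon_0$ is small enough. The curve $B=0$ does not wind around points outside $\Gamma$. Hence every field considered in (1.3) is of the form (3.1), with $0<B<L-L_0$.

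By (5.3) at $B=0$, the curve $\Gamma$ has polar equation $|w|=\varrho(\arg w)$, with $\varrho/m=1+O(e^{-2L})$ and $\varrho'/m=O(e^{-2L})$. Since $r=|w|/\varrho(\arg w)$, we obtain $\partial_Br=\mu'(1+O(\delta))$.

Next, by (3.4) and (2.8),
$$\partial_BW=\kappa\sum_{j,l}\frac{c_jc_l}{j}\,\mu_j'\mu_l'\,\big[\cos j\tilde\phi\,\sin l\phi+\cos j\phi\,\sin l\tilde\phi\big].$$
For $j=l=1$ the bracket equals $\sin\omega$. In general it vanishes at $\omega=0$ and $\omega=\pi$, and its $\omega$-derivative is at most $j+l$ in modulus. It is therefore $O((j+l)\sin\omega)$.

We now use (5.2) and integrate from $B=0$, noting that $\delta$ increases with $B$. This gives
$$r-1=(\mu-1)(1+O(\delta)),\qquad W=m^2\sin\omega\,(1+O(\delta))\int_0^B\kappa\mu'^2\,dB. \tag{5.4}$$
In particular $\ln r=B+O(1)$. Both errors in (5.4) are relative, which keeps the estimate valid at the edge.

**The scaling function.** A subscript $\infty$ denotes quantities built with $G_\infty$ in place of $G$. They satisfy (2.4), (2.7) and (5.1) too. In (1.2) we have $r=\mu_\infty(B)$, which increases from $1$ to $\infty$. By (2.5) and (2.7),
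$$\Phi(\mu_\infty(B))=\int_0^B\kappa_\infty\mu_\infty'^2\,dB.$$

The kernel $G_\infty$ is positive, and the sum of its convolution powers is $K_\infty(t)=1/(\pi^2+t^2)$. Hence $G_\infty\le K_\infty$. For $|t|\le2B$ it follows that $0\le G-G_\infty=O((2L-|t|)^{-2})$.

The two integral operators on $[-B,B]$ therefore differ, in the supremum norm, by $O(\varepsilon)$, where
$$\varepsilon=\frac{1+B}{L(L-B)}.$$
Each has norm at most $1/2$, so $Z=Z_\infty(1+O(\varepsilon))$ uniformly on $[-B,B]$. The first formula in (2.7) now gives
$$\kappa=\kappa_\infty(1+O(\varepsilon)),\qquad \mu'=\mu_\infty'(1+O(\varepsilon)).$$
Since $\varepsilon$ increases with $B$ and $\delta=O(\varepsilon)$, equation (5.4) becomes
$$r-1=(\mu_\infty-1)(1+O(\varepsilon)),\qquad W=m^2\sin\omega\;\Phi(\mu_\infty)\,(1+O(\varepsilon)).$$

By (5.1), the three quantities $\mu_\infty-1$, $\Phi'=\kappa_\infty\mu_\infty'$ and $\Phi$ are comparable to $\cosh B-1$, to $\sinh B$ and to the product of these, respectively. So $(r-1)\Phi'(r)/\Phi(r)$ is bounded, and $\Phi(r)=\Phi(\mu_\infty)(1+O(\varepsilon))$.

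As $\varepsilon=O(\gamma\ln(2r)/\ell)$, this proves (1.3). The first expansion in (1.4) is the calculation of section 4 with $R=S=1$ and $G_\infty(0)=\pi^{-2}\ln2$.

**The curvature.** From here on let $D=\min(B,L-B)\ge2$. It differs by $O(1)$ from the $D$ of (1.5). Put
$$\Omega=\bigcup_{j\in\mathbb Z}[2jL,\,2jL+2B],\qquad Z_\Omega(t)=Z(t-B).$$
With convolutions now taken over the real line,
$$Z_\Omega=1+G_\infty*(1_\Omega Z_\Omega),\qquad Z_\Omega(0)=Z(B).$$

We compare this with the half-line problem $Z_+=1+G_\infty*(1_+Z_+)$. Consider a random walk with step density $2G_\infty$, and let $p_j$ be the probability that it stays positive for $j$ steps. The Neumann series gives $Z_+(0)=\sum_j2^{-j}p_j$. Sparre Andersen's theorem [17] states that $\sum_jp_js^j=(1-s)^{-1/2}$ for any symmetric step density. Hence $Z_+(0)=\sqrt2$.

Let $H$ solve $H=G_\infty+G_\infty*(1_+H)$. Subtracting the equations for $Z_\Omega$ and $Z_+$ and iterating gives
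$$Z(B)-\sqrt2=\int_{\mathbb R}H\,(1_\Omega-1_+)\,Z_\Omega. \tag{5.5}$$
The integrand is supported in $|t|\ge2D$, so only the tails of $H$ matter.

We have $0\le H\le K_\infty$ and $\int_0^\infty H=Z_+(0)-1=\sqrt2-1$. Integrating the equation for $H$ then gives $\int_{-\infty}^0H=1-\sqrt2/2$. That equation can also be written as $H=K_\infty-K_\infty*(1_-H)$.

The cusp of the Fourier transform at $q=0$ gives $G_\infty=1/(4t^2)+O(t^{-4})$. We use the second form of the equation for $t>0$ and the first for $t<0$, and find
$$H(t)=\frac{\sqrt2}{2t^2}\quad(t\to+\infty),\qquad H(t)=\frac{\sqrt2}{4t^2}\quad(t\to-\infty),$$
each up to $O(|t|^{-3}\ln|t|)$.

The Neumann series also gives
$$0\le2-Z_\Omega\le2K_\infty*1_{\Omega^c},\qquad 0\le Z_\Omega-1\le2G_\infty*1_\Omega.$$
So $Z_\Omega$ equals $2$ on $\Omega$ and $1$ off $\Omega$, up to $O\big(1/(1+\mathrm{dist}(t,\partial\Omega))\big)$. The points of $\partial\Omega$ are at least $2D$ apart, so this error integrates to $O(\ln D)$ over any interval of length $D$.

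All errors together thus contribute $O(D^{-2}\ln D)$ to (5.5). The main term is
$$\frac{\sqrt2}2\left[\int_{\Omega\cap\{t<0\}}\frac{dt}{t^2}-\int_{\{t>0\}\setminus\Omega}\frac{dt}{t^2}\right]=-\frac{\sqrt2}4\sum_{j\in\mathbb Z}\frac1{B+jL}=-\frac{\sqrt2\,\pi}{4L}\cot\frac{\pi B}L,$$
where the sum is taken symmetrically. Squaring,
$$\kappa(B)=\frac2\pi\left[1-\frac\pi{2L}\cot\frac{\pi B}L+O\!\left(\frac{\ln D}{D^2}\right)\right]. \tag{5.6}$$
The cotangent term has $B$-derivative $O(D^{-2})$. We may therefore replace $L-B$ by $\ell$, and this gives the first formula of (1.5).

For the second, put $J=\kappa\mu'$. By (2.7),
$$J(B)^2=\int_0^B\kappa^2\,d(\mu^2),\qquad \int_0^B\kappa\mu'^2\,dB=\int_0^BJ\,d\mu.$$
By (5.1), the measure $d\mu(B')/\mu(B)$ has density $O(e^{B'-B})$. By (5.6),
$$\kappa(B')-\kappa(B)=O\big((\ln D+B-B')/D^2\big)\qquad\text{for }0\le B-B'\le D/2.$$
The range $B-B'>D/2$ contributes only $O(e^{-D/2})$ in relative terms. The first integral thus gives $J=\kappa\mu$, and the second then equals $\kappa\mu^2/2$, both with relative error $O(D^{-2}\ln D)$. With (5.3) and (5.4), this completes the proof of (1.5).

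The same argument with $L=\infty$ and $\Omega=[0,2B]$ gives the second expansion in (1.4).

Finally, let $\gamma\to0$ in (1.5) at fixed $\omega$ and $w$. The free energy is continuous in the weights, which tend to $a=1-\omega/\pi$ and $b=\omega/\pi$. At the roughening transition itself we obtain, in every direction of the field,
$$W=\frac{\sin\omega}\pi\,|w|^2\left[1+\frac1{2\ell}+O\!\left(\frac{\ln\ell}{\ell^2}\right)\right]. \tag{5.7}$$

## 6 Discussion

Near roughening the crystal has three regions. For $r-1\ll1$ the steps are dilute, and the exponent is $3/2$. For $r$ of order one the surface is a surface of revolution in the coordinate $w$, with profile $\Phi$. For $r\gg1$ it is a paraboloid with a slowly varying curvature. That curvature tends to $1/\pi$ at the edge, and by (1.5) it passes through the value $2/\pi$ at $|w|\approx\sqrt m$, on a logarithmic scale.

Several ingredients of this picture were expected on physical grounds. The scaling limit of the zero-field model has been identified with the marginal sine-Gordon theory [18]. The cotangent in (1.5) is the form taken by a one-loop Kosterlitz–Thouless trajectory. For $h=0$, the logarithm in (5.7) is the analogue of the one in the susceptibility of the Heisenberg chain [19]. What we add is the identification of the full two-dimensional shape, with proofs and with errors uniform in temperature, field and anisotropy.

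In [6] it was conjectured that the transition at the two points with vertical tangent is of a different kind. The free energy shows no sign of this, since (4.3) is analytic in $\varphi$ through these points to all orders in $d$. We have not studied correlation functions, nor the high temperature side $\Delta>-1$.

## Appendix A

We locate the roots of the Perron–Frobenius eigenvalue. Fix $y=1-2n/N\in(0,1)$. For $|\phi|<\pi/2$ we have $\partial_BY>0$, $Y(0,\phi)=0$ and $Y(L,\phi)=1$. So the equation $Y=y$ determines $B$ as a continuous function of $\phi$. We follow this path from $\phi=0$, where $h=0$, to the desired value of $\phi$.

The arc $\mathcal C$ varies continuously, because it is the trajectory of $d\lambda/d\xi=1/\rho$ starting at $B+i\phi$. The estimates below are uniform for $(y,\phi)$ in compact sets.

Take $\lambda_j^0=z^{-1}(\xi_j)$. The $\xi_j$ are the midpoints of $n$ equal cells covering $z(\mathcal C)$. By the midpoint rule, the $\lambda^0_j$ solve (2.2) up to $O(N^{-2})$. In the variables $g_j=\rho(\lambda_j^0)\,\delta\lambda_j$, the linearization of (2.2) is, up to $O(N^{-2})$,
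$$g_j\mapsto g_j+\frac{2\pi}N\sum_lK(\lambda_j^0-\lambda_l^0)\frac{g_l}{\rho(\lambda_l^0)}.$$

For large $N$ its inverse is bounded in the maximum norm. Otherwise there would be vectors of norm one whose images tend to zero. The sums, viewed as functions of their first argument, are analytic and uniformly bounded for $|\mathrm{Im}\,\lambda|<\pi/2$. A subsequence would yield a nonzero analytic solution of
$$g(\lambda)+\int_{\mathcal C}K(\lambda-\lambda')g(\lambda')\,d\lambda'=0.$$
Deform $\mathcal C$ to the horizontal segment $C$. There $1+K$ is positive definite, so $g=0$, a contradiction.

The second derivatives of (2.2) are also bounded in the maximum norm. By the contraction principle, (2.2) has exactly one solution in a ball around $\lambda^0$ whose radius is independent of $N$. This solution lies at distance $O(N^{-2})$ from $\lambda^0$, is continuous in $\phi$, and has an invertible Jacobian. Its roots are distinct modulo $2L$, since the $\lambda_j^0$ are separated by a constant times $1/N$.

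The Gaudin–Korepin formula [20] expresses the product of a Bethe vector with its dual as the Jacobian determinant times explicit factors. These factors are finite and nonzero when the roots are distinct and satisfy $|\mathrm{Im}\,\lambda_j|<\pi/2$. So the Bethe vector is nonzero, and (2.3) is an eigenvalue depending continuously on $\phi$. The apparent poles of (2.3) in $u$ are removable.

At $\phi=0$ we use Theorems 3–5 of [11]. They state that, for $\Delta<-1$, $N$ large and $n\le N/2$, equations (2.2) with $h=0$ have a real solution for which (2.3) is the Perron–Frobenius eigenvalue. Moreover, $N^{-1}\sum_jg(\lambda_j)=\int g\,d\nu+O(1/N)$ for test functions $g$, uniformly in the $L^1$ norm of $g'$.

For that solution $z_N=z+O(1/N)$ on the real axis, where $z'>0$. Its roots are therefore within $O(1/N)$ of $\lambda^0$, and it coincides with ours. The Perron–Frobenius eigenvalue is simple for every real $h$, so the identification persists along the path.

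## Appendix B

We prove that $\Lambda_{n-1}\Lambda_{n+1}\le\Lambda_n^2$. The tool is the discrete Prékopa–Leindler inequality of Klartag and Lehec, in the form of Theorem 1.2 of [21]. If nonnegative functions on an integer lattice satisfy
$$g_1(\zeta)\,g_2(\zeta')\le g_3\Big(\Big\lfloor\frac{\zeta+\zeta'}2\Big\rfloor\Big)\,g_4\Big(\Big\lceil\frac{\zeta+\zeta'}2\Big\rceil\Big)$$
for all $\zeta,\zeta'$, with rounding taken coordinatewise, then $\sum g_1\sum g_2\le\sum g_3\sum g_4$.

Represent a configuration by heights on the faces, changing by $\pm1$ across each edge. Write the height as $2\zeta$ on even faces and $2\zeta+1$ on odd faces, with $\zeta=0$ at one fixed face. The integer function $\zeta$ increases by $j=N/2-n$ around the horizontal cycle and by some $l$ around the vertical cycle. The field $h$ contributes a factor which is exponential in $l$.

The rest of the weight is a product of factors $e^{-V}$, each $V$ being a convex function of a difference of two values of $\zeta$. For adjacent faces, $V$ is zero on two consecutive integers and infinite elsewhere. For diagonal faces it is $|\cdot|\ln(1/a)$ or $|\cdot|\ln(1/b)$, and $a,b<1$.

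Let $\zeta$ and $\zeta'$ have periods $(j-1,2l)$ and $(j+1,2l')$. Their two rounded averages both have periods $(j,l+l')$. On each pair of faces, the two new differences have the same sum as the two old ones, and differ from each other by at most one. By convexity, the product of the weights does not decrease.

Let $\mathcal Z_M(j,l)$ be the partition function with $M$ rows and periods $(j,l)$. The inequality above gives
$$\mathcal Z_{2M}(j-1,2l)\,\mathcal Z_{2M}(j+1,2l')\le\mathcal Z_{2M}(j,l+l')^2.$$
Stacking two configurations that share a row of vertical arrows, and applying the Cauchy–Schwarz inequality, gives $\mathcal Z_{2M}(j,2l)\ge2^{-N}\mathcal Z_M(j,l)^2$.

Choose $l$ and $l'$ to maximize $\mathcal Z_M(j-1,\cdot)$ and $\mathcal Z_M(j+1,\cdot)$. There are only $M+1$ possible values of each. Taking $2M$-th roots and letting $M\to\infty$ proves the claim.
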